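\documentclass[reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\sfc}{\mathsf{c}_n}
\newcommand{\qi}[1]{[#1]_q}
\newcommand{\qf}[1]{[#1]!_q}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\title{Long cycle factorizations in Hecke algebras:\\ a short proof by divided differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bastidas, Brauner, Guay-Paquet, Morales, Park, and Saliola extended the classical formulas for factorizations of a long cycle to the type $A$ Iwahori--Hecke algebra. We give a short proof of their main theorems that uses no representation theory. A computation modulo commutators shows that the coefficient of the long cycle in any symmetric function of the Jucys--Murphy elements is a divided difference of a polynomial in one variable. The formulas then follow by counting degrees.
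\end{abstract}
\maketitle

\section{Introduction}

Factorizations of the long cycle $\sfc=(1\,2\,\ldots\,n)\in\symm_n$ are counted by unusually simple formulas. Jackson \cite{Jackson} found generating functions for the factorizations into transpositions, and for those into permutations with prescribed numbers of cycles. Matsumoto and Novak \cite{MN} did the same for monotone factorizations into transpositions. Each of these problems asks for the coefficient of $\sfc$ in a symmetric function of the Jucys--Murphy elements.

In this form the problems make sense in the Hecke algebra $\HH_n(q)$, where Bastidas, Brauner, Guay-Paquet, Morales, Park, and Saliola \cite{BBGMPS} solved all three; see also their extended abstract \cite{FPSAC}. Their proof, the only one we know of, combines the character theory of $\HH_n(q)$ with a separate summation for each formula. In this paper we show that the characters can be avoided, and that one observation evaluates all the sums.

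\subsection{Factorization results for the Hecke algebra}

We work over $\mathbf{k}(q)$, where $\mathbf{k}$ is a field of characteristic zero and $q$ is an indeterminate; see Section~\ref{ssec:special} for specializations. Put $\qi{j}=(q^j-1)/(q-1)$ for $j\in\mathbb{Z}$, and let $\qf{d}$ and $\qb{d}{r}$ be the usual $q$-factorial and $q$-binomial coefficient, the latter being zero for $r>d$. Write $[T_w]z$ for the coefficient of $T_w$ when $z\in\HH_n(q)$ is expanded in the natural basis. The \emph{$q$-Jucys--Murphy elements} are
\[
J_i=\sum_{j=1}^{i-1}q^{j-i}\,T_{(j\ i)}\qquad(1\le i\le n).
\]
For a symmetric function $f$, set
\[
L_n(f):=[T_{\sfc}]\,f(J_1,\ldots,J_n).
\]
The three families of factorization numbers are
\[
a_q(n;j)=L_n(e_1^j),\qquad b_q(n;j)=L_n(h_j),\qquad c_q(n;p_1,\ldots,p_m)=L_n(e_{p_1}\cdots e_{p_m}),
\]
where $e_j$ and $h_j$ are the elementary and complete symmetric functions. Their formulas involve
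\[
C_{n}(q)=\frac{1}{\qi{n+1}}\qb{2n}{n},\qquad
N_{n,k}(q)=\frac1{\qi n}\qb nk\qb n{k-1},\qquad
\binom tk_q=\frac1{\qf k}\prod_{i=0}^{k-1}\big(t+\qi{-i}\big).
\]
Finally, for $\mathbf r=(r_1,\ldots,r_m)$, let $\M^d_{\mathbf r}(q)$ count the tuples $(V_1,\ldots,V_m)$ of subspaces of $\F_q^d$ with $\dim V_i=r_i$ and $V_1+\cdots+V_m=\F_q^d$. This is a polynomial in $q$, as we check in Section~\ref{ssec:c}.

\begin{maintheorem}[\cite{BBGMPS}; proved in Sections~\ref{ssec:ab} and~\ref{ssec:c}]\label{thm:A}
Let $n\ge1$.
\begin{enumerate}
\item We have $a_q(n;n-1)=q^{-\binom n2}\qi n^{n-2}$, and
\[
\sum_{j\ge0}a_q(n;j)\,t^j=\frac{q^{-\binom n2}\,\qi n^{n-2}\,t^{n-1}}{\prod_{k=0}^{n-1}\Big(1-\frac{n-q^{-k}\qi n}{1-q}\,t\Big)}.
\]
\item We have $b_q(n;n-1)=q^{-\binom n2}C_{n-1}(q)$, and
\[
\sum_{j\ge0}b_q(n;j)\,t^j=\frac{q^{-\binom n2}\,C_{n-1}(q)\,t^{n-1}}{\prod_{j=-(n-1)}^{n-1}\big(1-\qi j\,t\big)}.
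\]
\item For every $m$,
\[
\sum_{0\le p_1,\ldots,p_m\le n-1}c_q(n;p_1,\ldots,p_m)\prod_{i=1}^m t_i^{n-p_i}
=\qf n^{\,m-1}\sum_{0\le r_1,\ldots,r_m\le n-1}\M^{n-1}_{\mathbf r}(q)\prod_{i=1}^m q^{-r_i(n-r_i)}\binom{t_i}{n-r_i}_q.
\]
If $p_1+\cdots+p_m=n-1$, then
\[
c_q(n;p_1,\ldots,p_m)=\frac{q^{\sum_i\binom{p_i}2-\binom n2}}{\qi n}\prod_{i=1}^m\qb n{p_i}.
\]
In particular, $c_q(n;k,n-1-k)=q^{1-(k+1)(n-k)}N_{n,k+1}(q)$ for $1\le k\le n-1$.
\end{enumerate}
\end{maintheorem}

The second main theorem of \cite{BBGMPS}, whose $q=1$ case is credited there to Irving, describes $L_n$ in degree $n-1$.

\begin{maintheorem}[\cite{BBGMPS}; proved in Section~\ref{ssec:B}]\label{thm:B}
If the symmetric function $f$ is homogeneous of degree $n-1$, then
\[
L_n(f)=\frac{q^{-\binom n2}}{\qi n}\,f(1,q,\ldots,q^{n-1}).
\]
\end{maintheorem}

\subsection{A divided difference formula}

We derive both theorems from one formula, valid in all degrees. Fix $n$, put $x_k=\qi{-k}$ for $0\le k\le n-1$, and restrict $f$ to a line:
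\[
\hat f(x):=f\big(x,\ \qi1+qx,\ \qi2+q^2x,\ \ldots,\ \qi{n-1}+q^{n-1}x\big).
\]

\begin{maintheorem}[proved in Section~\ref{ssec:technique}]\label{thm:C}
For every symmetric function $f$,
\[
L_n(f)=\frac{q^{-\binom n2}}{\qi n}\sum_{k=0}^{n-1}\frac{\hat f(x_k)}{\prod_{j\ne k}(x_k-x_j)}.
\]
\end{maintheorem}

The sum is the divided difference of $\hat f$ at $x_0,\ldots,x_{n-1}$. On polynomials of degree at most $n-1$, this operation extracts the coefficient of $x^{n-1}$. The principal specialization therefore appears in Theorem~\ref{thm:B} because $(1,q,\ldots,q^{n-1})$ is the direction of the line. This lets us reverse the order of \cite{BBGMPS}: Theorem~\ref{thm:B} comes first, and it supplies the numerators in Theorem~\ref{thm:A}(1) and~(2) and the product formulas in~(3).

\subsection{Earlier work}

Written as the sum \eqref{eq:hooksum} below, Theorem~\ref{thm:C} is the starting point of \cite[\S3.1]{BBGMPS}. There it is deduced from the seminormal idempotents, the expansion of the central idempotents in the natural basis, the degrees of the unipotent characters of $\mathrm{GL}_n(\F_q)$, Ram's character formula \cite{Ram}, and a conjugacy theorem of Geck and Pfeiffer. We use none of these. Reading the sum as a divided difference also removes the two summation identities verified there for parts (1) and (2), the M\"obius inversion for part~(3), and the count of direct sum decompositions behind Theorem~\ref{thm:B}. We retain, and prove again, two of their computations: the product \eqref{eq:nodes}, a form of which they use for part~(1), and the change of basis \eqref{eq:basis}.

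Other ingredients have precedents as well. The two congruences in Lemma~\ref{lem:two} are known in the skein theory of the annulus. The first, with essentially the proof we give, is due to Aiston \cite[Lemma~5.3]{Aiston}, and the second is equivalent to an identity of Morton \cite[\S3.1]{Morton}. Lemma~\ref{lem:eigen} is a directly checked case of the classical fact that the eigenvalues of the $J_i$ are $q$-contents (see \cite[Ch.~3]{Mathas}). The common denominator argument in Section~\ref{ssec:ab} is the one Matsumoto and Novak \cite[\S4]{MN} use for monotone factorizations at $q=1$, where they obtain the leading term combinatorially. Lewis, Reiner, and Stanton \cite[\S1]{LRS} write Jackson's count of transposition factorizations as an iterated difference, and its $\mathrm{GL}_n(\F_q)$-analogue as an iterated $q$-difference.

\subsection{Outline}

Section~\ref{sec:background} lists the textbook facts we quote and introduces the symmetrizers. Section~\ref{sec:main} proves Theorems~\ref{thm:C}, \ref{thm:B}, and~\ref{thm:A}, in that order. Section~\ref{sec:final} contains two closing remarks.

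\section{Background: traces and symmetrizers in $\HH_n(q)$}\label{sec:background}

\subsection{The Hecke algebra}

The algebra $\HH_n(q)$ has generators $T_1,\ldots,T_{n-1}$, subject to the braid relations and $(T_i-q)(T_i+1)=0$. Its natural basis consists of the products $T_w=T_{i_1}\cdots T_{i_\ell}$, where $s_{i_1}\cdots s_{i_\ell}$ is any reduced word for $w\in\symm_n$ and $\ell=\ell(w)$. Put $\tau(z)=[T_{\mathrm{id}}]z$. We quote two basic facts.
\begin{enumerate}
\item[(H1)] We have $\tau(T_uT_v)=q^{\ell(u)}$ if $uv=\mathrm{id}$, and $\tau(T_uT_v)=0$ otherwise. In particular, $\tau(yz)=\tau(zy)$ for all $y,z$ \cite[Prop.~8.1.1]{GP}.
\item[(H2)] The $J_i$ commute, and symmetric polynomials in $J_1,\ldots,J_n$ are central \cite[Ch.~3]{Mathas}.
\end{enumerate}
Let $\gamma_n=T_{n-1}\cdots T_1$, with $\gamma_1=1$. Since $\sfc=s_1\cdots s_{n-1}$, fact (H1) gives\footnote{The convention for composing permutations does not matter. The anti-automorphism $T_w\mapsto T_{w^{-1}}$ fixes every $J_i$, so $T_{\sfc}$ and $T_{\sfc^{-1}}$ have the same coefficient in $f(J_1,\ldots,J_n)$.}
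\begin{equation}\label{eq:trace}
L_n(f)=q^{1-n}\,\tau\big(f(J_1,\ldots,J_n)\,\gamma_n\big).
\end{equation}
Write $y\equiv z$ if $y-z$ is a linear combination of commutators $uv-vu$. By (H1) and (H2), we may replace $\gamma_n$ in \eqref{eq:trace} by any element congruent to it.

For $u\in\HH_a(q)$ and $v\in\HH_b(q)$, let $u\otimes v\in\HH_{a+b}(q)$ be the product of $u$ with the image of $v$ under $T_i\mapsto T_{a+i}$. Here $\HH_0(q)=\mathbf k(q)$. This operation is associative. Because the two factors commute, it respects $\equiv$ in each argument.

\subsection{Symmetrizers}

For an interval $I\subseteq\{1,\ldots,n\}$ of size $a$, define
\[
S_I=\frac1{\qf a}\sum_{w\in\symm_I}T_w,\qquad
A_I=\frac{q^{\binom a2}}{\qf a}\sum_{w\in\symm_I}(-q)^{-\ell(w)}T_w.
\]
We write $S_{i,j}$ and $A_{i,j}$ when $I=\{i,\ldots,j\}$. We also write $S_a=S_{1,a}$ and $A_a=A_{1,a}$ in $\HH_a(q)$, with $S_0=A_0=1$.

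Suppose $i,i+1\in I$. Pairing $w$ with $s_iw$, or with $ws_i$, shows that $T_i+1$ is both a left and a right factor of $S_I$, and that $T_i-q$ is both a left and a right factor of $A_I$. Hence
\begin{equation}\label{eq:absorb}
T_iS_I=S_IT_i=qS_I,\qquad T_iA_I=A_IT_i=-A_I.
\end{equation}

Now let $a\ge1$, extend $I$ to $I'$ by one point at either end, and let $T$ be the generator gained. The shortest representatives of the cosets $\symm_{I'}/\symm_I$ are $d_0=\mathrm{id},d_1,\ldots,d_a$, where for $j\geq 1$ the element $T_{d_j}$ is a product of $j-1$ generators belonging to $I$, followed by $T$. For instance, $d_j=s_{a+1-j}\cdots s_a$ when $I=\{1,\ldots,a\}$ and $I'=\{1,\ldots,a+1\}$. Thus
\begin{equation}\label{eq:coset}
\qi{a+1}S_{I'}=\sum_{j=0}^aT_{d_j}S_I,\qquad
\qi{a+1}A_{I'}=\sum_{j=0}^a(-1)^jq^{a-j}\,T_{d_j}A_I.
\end{equation}

\begin{lemma}\label{lem:peel}
If $u$ commutes with $S_I$ and $v$ commutes with $A_I$, then
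\[
\qi{a+1}\,S_{I'}u\equiv\big(1+\qi aT\big)uS_I,\qquad
\qi{a+1}\,A_{I'}v\equiv\big(q^a-\qi aT\big)vA_I.
\]
\end{lemma}

\begin{proof}
For $j\ge1$, move the first $j-1$ generators of $T_{d_j}$ cyclically to the right end and apply \eqref{eq:absorb}. This gives $T_{d_j}uS_I\equiv q^{j-1}TuS_I$ and $T_{d_j}vA_I\equiv(-1)^{j-1}TvA_I$. Now sum using \eqref{eq:coset}.
\end{proof}

\subsection{Classical $q$-identities}

We need the principal specializations \cite[Prop.~7.8.3]{EC2}
\begin{equation}\label{eq:ps}
e_r(1,q,\ldots,q^{n-1})=q^{\binom r2}\qb nr,\qquad h_r(1,q,\ldots,q^{n-1})=\qb{n+r-1}r,
\end{equation}
and the $q$-Chu--Vandermonde identity \cite[Solution to Exercise~1.100]{EC1}
\begin{equation}\label{eq:vandermonde}
\qb{N+d}n=\sum_{r=0}^{n}q^{r(N-n+r)}\qb dr\qb N{n-r}\qquad(N,d\ge0).
\end{equation}

\section{Main results}\label{sec:main}

\subsection{Using commutators to obtain a divided difference}\label{ssec:technique}

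We will show that $\gamma_n$ is congruent to a combination of $n$ common eigenvectors of the Jucys--Murphy elements. These are
\[
P_k:=\frac{\qi{n-k}\,\qi{k+1}}{\qi n}\;S_{1,n-k}\,A_{n-k,n}\qquad(0\le k\le n-1).
\]
Note that the two intervals overlap in one point. We also set $P_{-1}=P_n=0$.

\begin{lemma}\label{lem:eigen}
For every symmetric function $f$ and $0\le k\le n-1$,
\[
f(J_1,\ldots,J_n)\,P_k=f\big(\qi{-k},\qi{1-k},\ldots,\qi{n-1-k}\big)\,P_k.
\]
\end{lemma}

\begin{proof}
Put $a=n-k$ and $P=P_k$. By \eqref{eq:absorb}, we have $T_iP=qP$ for $i<a$. We also have $T_iP=-P$ for $i>a$, since $T_i$ then commutes with $S_{1,a}$. The definition of the $J_i$ gives $qJ_{i+1}=T_iJ_iT_i+T_i$. So if $J_iP=\qi cP$, then
\[
J_{i+1}P=\begin{cases}
(q\qi c+1)P=\qi{c+1}P&\text{if }i<a,\\
q^{-1}(\qi c-1)P=\qi{c-1}P&\text{if }i>a.
\end{cases}
\]
As $J_1=0$, the elements $J_1,\ldots,J_a$ act on $P$ by $\qi0,\ldots,\qi{a-1}$. If $a<n$, the remaining ones act by $\qi{-1},\ldots,\qi{-k}$, provided that $J_{a+1}P=\qi{-1}P$, that is, $(1+qJ_{a+1})P=0$.

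To check this, use $T_{(i\ a+1)}=T_i\cdots T_a\cdots T_i$ with \eqref{eq:absorb} and \eqref{eq:coset}:
\[
(1+qJ_{a+1})S_{1,a}=\Big(1+\sum_{i=1}^aT_i\cdots T_a\Big)S_{1,a}=\qi{a+1}S_{1,a+1}.
\]
Finally, $S_{1,a+1}A_{a,n}=0$, because inserting $T_a$ between the factors multiplies the product both by $q$ and by~$-1$.
\end{proof}

Next we apply Lemma~\ref{lem:peel} to obtain analogues of the Pieri rule for hooks and of Newton's identity.

\begin{lemma}\label{lem:two}
For $n\ge1$ and $0\le k\le n$, we have
\begin{align}
S_{n-k}\otimes A_k&\equiv P_{k-1}+P_k,\label{eq:pieri}\\
\qi n\,S_n&\equiv\sum_{i=1}^n\gamma_i\otimes S_{n-i}.\label{eq:newton}
\end{align}
\end{lemma}

\begin{proof}
For $k=0$ and $k=n$, the two sides of \eqref{eq:pieri} are equal. Otherwise put $a=n-k$ and $D=S_a\otimes A_k$. Lemma~\ref{lem:peel}, applied once with $u=A_{a+1,n}$ and once with $v=S_{1,a}$, gives
\[
\qi nP_{k-1}\equiv\qi k\big(1+\qi aT_a\big)D,\qquad
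\qi nP_k\equiv\qi a\big(q^k-\qi kT_a\big)D.
\]
The right-hand sides add up to $(\qi k+q^k\qi a)D=\qi nD$, which proves \eqref{eq:pieri}.

For \eqref{eq:newton}, put $U_i=\qi{n-i+1}S_{i,n}\gamma_i$. For $i<n$, Lemma~\ref{lem:peel} with $u=\gamma_i$ gives
\[
U_i\equiv\big(1+\qi{n-i}T_i\big)\gamma_iS_{i+1,n}\equiv\gamma_i\otimes S_{n-i}+U_{i+1}.
\]
These congruences telescope from $U_1=\qi nS_n$ to $U_n=\gamma_n$.
\end{proof}

\begin{proposition}\label{prop:cycle}
We have $\gamma_n\equiv\sum_{k=0}^{n-1}(-1)^kq^{n-1-k}P_k$.
\end{proposition}

\begin{proof}
Write $q^{n-1-k}=\qi{n-k}-\qi{n-k-1}$, and apply \eqref{eq:pieri} followed by \eqref{eq:newton}:
\[
\sum_{k=0}^{n-1}(-1)^kq^{n-1-k}P_k
\equiv\sum_{k=0}^{n-1}(-1)^k\qi{n-k}\,S_{n-k}\otimes A_k
\equiv\sum_{i=1}^n\gamma_i\otimes\sum_{k=0}^{n-i}(-1)^kS_{n-i-k}\otimes A_k.
\]
For $i<n$, the inner sum telescopes to zero modulo commutators, by \eqref{eq:pieri} in $\HH_{n-i}(q)$. The term $i=n$ is~$\gamma_n$.
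\end{proof}

\begin{example}
For $n=2$ we have $P_0=(1+T_1)/\qi2$ and $P_1=(q-T_1)/\qi2$, and indeed $T_1=qP_0-P_1$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The symmetric groups on $\{1,\ldots,n-k\}$ and $\{n-k,\ldots,n\}$ intersect trivially. By (H1), only their identity elements contribute to $\tau(P_k)$, so
\[
\tau(P_k)=\frac{q^{\binom{k+1}2}}{\qi n\,\qf k\,\qf{n-1-k}}.
\]
Substituting Proposition~\ref{prop:cycle} into \eqref{eq:trace} and using Lemma~\ref{lem:eigen}, we obtain
\begin{equation}\label{eq:hooksum}
L_n(f)=\sum_{k=0}^{n-1}\omega_k\,f\big(\qi{-k},\ldots,\qi{n-1-k}\big),\qquad
\omega_k:=\frac{(-1)^kq^{\binom k2}}{\qi n\,\qf k\,\qf{n-1-k}}.
\end{equation}
Since $\qi{j-k}=\qi j+q^jx_k$, the value of $f$ in the $k$-th term is $\hat f(x_k)$. Since $x_k-x_j=q^{-j}\qi{j-k}$ and $\qi{-i}=-q^{-i}\qi i$, we have
\begin{equation}\label{eq:nodes}
\prod_{j\ne k}(x_k-x_j)=q^{k-\binom n2}\cdot(-1)^kq^{-\binom{k+1}2}\qf k\cdot\qf{n-1-k}=\frac{q^{-\binom n2}}{\qi n\,\omega_k}.
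\end{equation}
Thus \eqref{eq:hooksum} is the stated formula.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}: principal specializations}\label{ssec:B}

If $g$ is a polynomial of degree at most $n-1$, then Lagrange interpolation gives $g(x)=\sum_kg(x_k)\prod_{j\ne k}\frac{x-x_j}{x_k-x_j}$. Taking the coefficient of $x^{n-1}$ and using \eqref{eq:nodes}, we find
\begin{equation}\label{eq:top}
\sum_{k=0}^{n-1}\omega_k\,g(x_k)=\frac{q^{-\binom n2}}{\qi n}\,[x^{n-1}]\,g(x)\qquad(\deg g\le n-1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If $f$ is homogeneous of degree $d$, then $\hat f(x)$ equals $f(1,q,\ldots,q^{n-1})\,x^d$ plus terms of lower degree. For $d=n-1$, apply \eqref{eq:top} to $g=\hat f$.
\end{proof}

The same argument shows that
\begin{equation}\label{eq:vanish}
L_n(f)=0\qquad\text{if }\deg f<n-1.
\end{equation}
Theorem~\ref{thm:B} also contains the explicit evaluations stated with it in \cite{BBGMPS}. For $\lambda\vdash n-1$ and $f=h_\lambda$, $p_\lambda$, $s_\lambda$, the factor $f(1,q,\ldots,q^{n-1})$ is respectively
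\[
\prod_i\qb{n+\lambda_i-1}{\lambda_i},\qquad
\prod_i\frac{1-q^{n\lambda_i}}{1-q^{\lambda_i}},\qquad
q^{\sum_i(i-1)\lambda_i}\prod_{(i,j)\in\lambda}\frac{1-q^{n+j-i}}{1-q^{h(i,j)}},
\]
where $h(i,j)$ denotes the hook length \cite[Prop.~7.8.3 and Thm.~7.21.2]{EC2}.

\subsection{Proof of Theorem~\ref{thm:A}(1) and (2): generating functions for $a_q(n;j)$ and $b_q(n;j)$}\label{ssec:ab}

One argument handles both parts.

\begin{proof}
Theorem~\ref{thm:B} and \eqref{eq:ps} give the stated values of $a_q(n;n-1)$ and $b_q(n;n-1)$. Next, since $\sum_{j=0}^{n-1}\qi{j-k}=(n-q^{-k}\qi n)/(1-q)$, formula \eqref{eq:hooksum} gives
\[
\sum_{j\ge0}a_q(n;j)\,t^j=\sum_{k=0}^{n-1}\frac{\omega_k}{1-\frac{n-q^{-k}\qi n}{1-q}\,t},\qquad
\sum_{j\ge0}b_q(n;j)\,t^j=\sum_{k=0}^{n-1}\frac{\omega_k}{\prod_{j=-k}^{n-1-k}(1-\qi j\,t)}.
\]
Let $G(t)$ be either series, and let $Q(t)$ be the denominator claimed for it. The denominator of each summand consists of all but $n-1$ of the factors of $Q$. Hence $QG$ is a polynomial of degree at most $n-1$. By \eqref{eq:vanish}, the series $G$ is divisible by $t^{n-1}$. As $Q(0)=1$, it follows that $QG=t^{n-1}\cdot[t^{n-1}]G$, which is the claimed numerator.
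\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}(3): generating function for $c_q(n;p_1,\ldots,p_m)$}\label{ssec:c}

We record two identities. First, sorting tuples of subspaces of $\F_q^d$ according to their sum gives
\begin{equation}\label{eq:span}
\prod_{i=1}^m\qb d{r_i}=\sum_{s=0}^d\qb ds\,\M^s_{\mathbf r}(q)
\end{equation}
for prime powers $q$. By induction on $d$, each $\M^d_{\mathbf r}(q)$ is therefore a polynomial in $q$, and \eqref{eq:span} holds for indeterminate $q$. Second, for $0\le d\le n-1$,
\begin{equation}\label{eq:basis}
\prod_{j=0}^{n-1}\big(t+\qi{d-j}\big)=\qf n\sum_{r=0}^{n-1}q^{-r(n-r)}\qb dr\binom t{n-r}_q.
\end{equation}
It suffices to check this at the infinitely many points $t=-\qi{-N}$ with $N\ge n$. There $t+\qi j=q^{-N}\qi{N+j}$, so the left side is $q^{-Nn}\qf n\qb{N+d}n$, while $\binom t{n-r}_q=q^{-N(n-r)}\qb N{n-r}$. Thus \eqref{eq:basis} is \eqref{eq:vandermonde} multiplied by $q^{-Nn}\qf n$.

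\begin{proof}[Proof of Theorem~\ref{thm:A}(3)]
Since $J_1=0$, we have $\sum_{p=0}^{n-1}e_p(J_1,\ldots,J_n)\,t^{n-p}=\prod_{j=1}^n(t+J_j)$. By \eqref{eq:hooksum}, and then \eqref{eq:basis} with $d=n-1-k$, the generating function is
\[
[T_{\sfc}]\prod_{i=1}^m\prod_{j=1}^n(t_i+J_j)
=\qf n^{\,m}\sum_{0\le r_1,\ldots,r_m\le n-1}\Bigg(\sum_{k=0}^{n-1}\omega_k\prod_{i=1}^m\qb{n-1-k}{r_i}\Bigg)\prod_{i=1}^mq^{-r_i(n-r_i)}\binom{t_i}{n-r_i}_q.
\]
By \eqref{eq:span}, the expression in large parentheses equals
\[
\sum_{s=0}^{n-1}\M^s_{\mathbf r}(q)\sum_{k=0}^{n-1}\omega_k\qb{n-1-k}s.
\]
For all $0\le k\le n-1$, the coefficient $\qb{n-1-k}s$ is the value at $x_k$ of the polynomial $\frac1{\qf s}\prod_{j=n-s}^{n-1}(\qi j+q^jx)$, which has degree $s$. So the inner sum vanishes for $s<n-1$, by \eqref{eq:top}. For $s=n-1$ only $k=0$ contributes, and $\omega_0=1/\qf n$. The expression in large parentheses is therefore $\M^{n-1}_{\mathbf r}(q)/\qf n$, as required.

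The product formula for $p_1+\cdots+p_m=n-1$ is Theorem~\ref{thm:B} for $f=e_{p_1}\cdots e_{p_m}$, by \eqref{eq:ps}. Its Narayana case follows from $\qb n{n-1-k}=\qb n{k+1}$ and $\binom k2+\binom{n-1-k}2-\binom n2=1-(k+1)(n-k)$.
\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{Specializing $q$}\label{ssec:special}

If $f$ has coefficients in $\mathbf k$, then $L_n(f)$ is a Laurent polynomial in $q$. Our identities therefore specialize to any $q\in\mathbf k$ with $q\,\qf n\ne0$. This includes $q=1$, where $(n-q^{-k}\qi n)/(1-q)$ is read as $\sum_{j=0}^{n-1}\qi{j-k}$. Sorting tuples of subsets by their union gives the triangular system \eqref{eq:span} at $q=1$, so $\M^d_{\mathbf r}(1)$ counts the tuples of subsets of sizes $r_1,\ldots,r_m$ that cover a $d$-element set. We thus recover the formulas of Jackson and of Matsumoto and Novak, again without characters.

\subsection{Connections to characters}

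The element $P_k$ is a Hecke analogue of the Young symmetrizer of the hook $(n-k,1^k)$. Proposition~\ref{prop:cycle} takes the place of the fact that the irreducible character indexed by this hook has value $(-1)^kq^{n-1-k}$ on $T_{\sfc}$, while those not indexed by hooks vanish there \cite{Ram}. The advantage of $P_k$ over the central idempotent of the same shape is that $\tau(P_k)$ can be read off from the definition, so no formula for character degrees is needed.

\end{document}
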